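# The singular support of affine Grothendieck–Springer sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouthier bounded the singular support of the spherical affine Grothendieck–Springer sheaf by a cone of commuting pairs. We prove that the singular support exists and compute it, for every parahoric subgroup, whenever the characteristic does not divide the order of the Weyl group. It is irreducible in the spherical case. In the Iwahori case its irreducible components are indexed by the conjugacy classes of the Weyl group.

## Introduction

### 0.1. On the singular support of character sheaves

Mirković and Vilonen [MV] characterized the character sheaves of a complex reductive group by their singular support. For loop Lie algebras, the basic example is the affine Grothendieck–Springer sheaf of Bouthier, Kazhdan and Varshavsky [BKV]. Bouthier [Bo] defined microsupports for such sheaves and exhibited one in the spherical case. His result is an upper bound. It leaves open whether a smallest microsupport exists, and what it is. We answer both questions.

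### 0.2. Computation for parahoric subgroups

Let $G$ be a connected reductive group over an algebraically closed field $k$. Throughout, the characteristic $p\ge0$ does not divide the order of the Weyl group $W$. Sheaves have $\overline{\mathbb Q}_\ell$-coefficients, with $\ell\neq p$.

Put $\mathcal X=[L\mathfrak g/LG]$. Fix a nondegenerate invariant symmetric form $\kappa$ on $\mathfrak g$, and identify $L\mathfrak g$ with its dual by $\operatorname{Res}\kappa(x,y)\,dt/t$. Closed subsets of $T^*\mathcal X$ are then $LG$-stable closed sets of commuting pairs. (The pairing in [Bo] uses $dt$, so its covectors are ours divided by $t$.)

Let $P$ be a parahoric subgroup, $\mathfrak p$ its Lie algebra, and $\mathfrak p^+=\mathfrak p^\perp$ the Lie algebra of its pro-unipotent radical. The map $\pi:[\mathfrak p/P]\to\mathcal X$ is ind-fp-proper, and we put $\mathcal S_P=\pi_!\omega$. Let $\mathfrak C\subset L\mathfrak g$ be the set of compact elements, and set
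$$\mathfrak N_P=\operatorname{Ad}(LG)\,\mathfrak p^+,\qquad C_P=\{(\gamma,\xi)\in\mathfrak C\times\mathfrak N_P:[\gamma,\xi]=0\}.$$
For $P=L^+G$ we have $\mathfrak N_P=t\mathfrak C$, and $C_P$ is the cone $C_{\mathfrak g}$ of [Bo].

**Theorem 0.2.1.** *For every parahoric subgroup $P$, the singular support of $\mathcal S_P$ exists and $SS(\mathcal S_P)=C_P$.*

For $w\in W$ let $\mathfrak t_w\subset L\mathfrak g$ be a Cartan subalgebra of type $w$. Write $\mathfrak t_w^{\ge0}$ and $\mathfrak t_w^{>0}$ for its compact and its topologically nilpotent elements. Let $\Lambda_w\subset T^*\mathcal X$ be the closure of the image of $\mathfrak t_w^{\ge0}\times\mathfrak t_w^{>0}$.

**Theorem 0.2.2.** *The map $w\mapsto\Lambda_w$ is a bijection from the set of conjugacy classes with $\mathfrak t_w^{>0}\subset\mathfrak N_P$ onto the set of irreducible components of $SS(\mathcal S_P)$.*

Call a root valuation stratum $(w,r)$ *minimal* if $\mathfrak t_{w,r}$ is open in $\mathfrak t_w^{\ge0}$.

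**Corollary 0.2.3.**

1. *For $P=L^+G$ and any nonzero renormalized local system $\mathcal L$ on $[\mathfrak p/P]$, we have $SS(\pi_!\mathcal L)=C_{\mathfrak g}=\Lambda_1$.*
2. *For an Iwahori subgroup, $SS(\mathcal S_P)$ consists of all commuting pairs with $\gamma$ compact and $\xi$ topologically nilpotent. It has one component for each conjugacy class of $W$.*
3. *The conormal bundle of a stratum $(w,r)$ lies in $SS(\mathcal S_P)$ if and only if the stratum is minimal and $\mathfrak t_w^{>0}\subset\mathfrak N_P$.*

Part 1 turns [Bo, Thm. 0.2.1] into an equality. Part 3 complements [Bo, Thm. 0.2.2], which places $C_{\mathfrak g}$ in the union of the conormal bundles of all the strata.

### 0.3. Method and relation to other work

The upper bound follows from [Bo]; the lower bound and the components are our contribution. We compare $\mathcal S_P$ with the direct image under a Hitchin fibration on $\mathbb P^1$, constructed as in [Fa], [Ng] and [Yu]. Its total space has trivial canonical bundle. In characteristic zero this forces every critical covector into the singular support. That use of Hodge theory follows ideas of Ginzburg [Gi] and Popa–Schnell [PS]. Singular supports of integrable systems are studied in [MS] and [MSY].

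In characteristic $p$ we lift the data to characteristic zero. The lifting argument uses the descent of Waldspurger and DeBacker [DB] and a lemma of Kim–Murnaghan [KM], which Tsai [Ts] applied to affine Springer fibers.

### 0.4. Organization of the article

Section 1 finds a dense subset of $C_P$, and Section 2 reduces the problem to vanishing cycles of invariant functions. Section 3 contains two results on proper maps. Section 4 sets up the Hitchin fibration, and Section 5 proves the theorems. The appendix proves the lifting statement.

## 1. Commuting pairs

### 1.1. Notation

Put $R=k$ if $p=0$, and let $R$ be the ring of Witt vectors of $k$ otherwise. Let $K$ be an algebraic closure of $\operatorname{Frac}R$.

Let $\chi:\mathfrak g\to\mathfrak c$ be the Chevalley map, $\Delta$ the discriminant and $\epsilon$ a Kostant section. Basic invariants of degrees $d_i$ make $\mathfrak c$ a vector space. These objects are defined over $R$ (see [Ri]), as are $\kappa$ and the standard parahorics. We take $P$ standard.

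Unless specified otherwise, points have values in algebraically closed fields $k'$, and $F=k'((t))$. The $k'$-points of a closed subset of a loop space form a $t$-adically closed set.

Since $p$ is very good, Jordan decompositions and associated cocharacters exist over $F$, in $G$ and in its twisted Levi subgroups [Mc]. By Steinberg's theorem, semisimple elements of $\mathfrak g(F)$ with the same invariants are $G(F)$-conjugate.

For $b\in\mathfrak c^*$ and $x\in\mathfrak g$, define $\nabla_bx$ and $J_{\chi(x)}:\mathfrak c^*\to\mathfrak c$ by
$$\kappa(\nabla_bx,y)=b(d\chi_x\,y),\qquad J_{\chi(x)}b=d\chi_x(\nabla_bx).$$
Then $\det J_a=\Delta(a)$ up to a unit. For $x$ regular semisimple, $b\mapsto\nabla_bx$ is an isomorphism onto the centralizer of $x$.

We view $b\in L\mathfrak c^*$ as the covector $\operatorname{Res}b(\cdot)\,dt/t$ on $L\mathfrak c$, and put $\sigma(a,b)=(\epsilon(a),\nabla_b\epsilon(a))$. Since $\chi(\mathfrak p)\subset L^+\mathfrak c$, we have
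$$\nabla_b\gamma\in\mathfrak p^+\quad\text{for }\gamma\in\mathfrak p,\ b\in t\mathfrak c^*[[t]].\tag{1}$$

By [GKM], each stratum $\mathfrak c_{w,r}\subset L^+\mathfrak c$ is irreducible, locally closed and defined at a finite jet level. Its codimension is
$$d(w,r)+(\operatorname{val}\Delta+c_w)/2,\tag{2}$$
where $c_w=\dim\mathfrak t/\mathfrak t^w$ and $d(w,r)$ is the codimension of $\mathfrak t_{w,r}$ in $\mathfrak t_w^{\ge0}$.

### 1.2. The cone $C_P$

**Lemma 1.2.1.** *We have $\mathfrak N_P=\chi^{-1}(\chi(\mathfrak p^+))$. This set is Zariski closed and $t$-adically open.*

*Proof.* It is $t$-adically open because it is a union of lattices. It is stable under specialization because $LG/P$ is ind-proper.

Let $\xi=\xi_s+\xi_n$. An associated cocharacter in the centralizer of $\xi_s$ conjugates $\xi$ to $\xi_s+c^2\xi_n$ for every $c\in F^\times$. Specializing a scalar $c$ to $0$ shows that $\xi\in\mathfrak N_P$ implies $\xi_s\in\mathfrak N_P$. Taking $c=t^j$ with $j$ large gives the converse. This proves the formula.

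Finally, $\chi(\mathfrak p^+)=\epsilon^{-1}(\mathfrak N_P)$ is the image of a morphism of affine schemes and is stable under specialization. So it is closed. ∎

Thus $C_P$ is a closed cone with closed base $\mathfrak C$. Put $Z_w=\mathfrak t_w\cap\mathfrak N_P$.

**Lemma 1.2.2.** *For $\xi\in Z_w$ there is $g\in LG$ with $\xi\in\operatorname{Ad}(g)\mathfrak p^+$ and $\mathfrak t_w^{\ge0}\subset\operatorname{Ad}(g)\mathfrak p$. In particular $Z_w+t\,\mathfrak t_w^{\ge0}=Z_w$.*

*Proof.* The parahoric subgroup of the torus is connected, commutative and pro-smooth, with Lie algebra $\mathfrak t_w^{\ge0}$. It acts on the nonempty closed set $\{g\in LG/P:\xi\in\operatorname{Ad}(g)\mathfrak p^+\}$. By Borel's theorem it has a fixed point in the closure of any orbit. The last assertion follows from $t\mathfrak p\subset\mathfrak p^+$. ∎

The next proof is Richardson's argument [Rd], carried out over $F$.

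**Lemma 1.2.3.** *Every commuting pair $(\gamma,\xi)$ in $\mathfrak g(F)$ is a $t$-adic limit of pairs lying in a Cartan subalgebra.*

*Proof.* We argue by induction over twisted Levi subgroups $H$, the case of a torus being clear. It suffices to approximate $(\gamma,\xi)$ by commuting pairs in which one member has noncentral semisimple part. Such a pair lies in the Lie algebra of a smaller twisted Levi subgroup.

Suppose that the centralizer of $\gamma$ contains a noncentral $F$-torus. Take a noncentral $z$ in its Lie algebra. Then $(\gamma,\xi+cz)$ is of the required kind for all but finitely many $c\in F$.

Otherwise $\gamma_s$ is central and $\gamma_n$ is distinguished, hence even [Ja]. Grade $\mathfrak h$ by an associated cocharacter, and choose $z\in\mathfrak h(F)$ central in $\mathfrak h(0)$ with centralizer $\mathfrak h(0)$. For $c\ne0$ the element $\gamma_n+cz$ is conjugate to $cz$. So the centralizer of $\gamma+cz$ has dimension $\dim\mathfrak h(0)$ for every $c$, including $0$. These centralizers form a vector bundle on the line, and $\xi$ extends to a section of it. ∎

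### 1.3. Good pairs

Call $(a,b)\in\mathfrak c(R[[t]])\times\mathfrak c^*(R[t^{\pm1}])$ *good* if $\Delta(a)\in R((t))^\times$ and $\sigma(a,b)$ lies in $C_P$ over $K$.

**Proposition 1.3.1.** *If a closed subset of $T^*\mathcal X$ contains the reduction of $\sigma(a,b)$ for every good pair, then it contains $C_P$.*

*Proof.* By Lemmas 1.2.1 and 1.2.3, the images of the sets $\mathfrak t_w^{\ge0}\times Z_w$ are together dense in $C_P$. By Lemma 1.2.2 each of these sets is defined at a finite level. So its $k$-points $(\gamma,\xi)$ with both members regular semisimple are dense in it.

Lift such a point to $(\tilde\gamma,\tilde\xi)$ over $R$, keeping all root valuations. This is possible coefficient by coefficient. Indeed, each coefficient is constrained to an eigenspace of $w$ on the fixed space of a subgroup of $W$, and $|W|\in R^\times$.

By Proposition A.1.1, $\tilde\xi$ lies in $\mathfrak N_P$ over $K$. Put $a=\chi(\tilde\gamma)$ and write $\tilde\xi=\nabla_b\tilde\gamma$ with $b\in\mathfrak c^*(R((t)))$. All sufficiently long truncations of $b$ give good pairs, because $\mathfrak N_P$ is $t$-adically open. The corresponding reductions converge to a conjugate of $(\gamma,\xi)$. ∎

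## 2. Microsupports and invariant functions

### 2.1. The upper bound

Recall from [Bo, §3.2] that a closed cone $C$ with closed base is a *microsupport* of $\mathcal K$ if the following holds. For every $C$-transverse test pair $\mathcal X\xleftarrow{u}\mathcal U\xrightarrow{f}Y$, the sheaf $u^!\mathcal K$ is locally acyclic relative to $f$. The *singular support* is the smallest microsupport, if there is one.

For the lower bound we use only quasi-compact open immersions $u$ and $Y=\mathbb A^1$. In that case transversality means that $df$ avoids $C$.

Write $\Phi_f$ for the cone of the map from restriction to nearby cycles at $0$. It commutes with ind-fp-proper direct images and strongly pro-smooth $!$-pullbacks [Bo, §1.4]. Hence
$$\Phi_f(\mathcal S_P)=\pi_!\,\Phi_{f\pi}(\omega),\tag{3}$$
and $\Phi_{f\pi}(\omega)$ is the $!$-pullback of the usual vanishing cycles at a finite jet level of $[\mathfrak p/P]$. Also, $\pi_!$ commutes with all $!$-pullbacks [Bo, §1.3].

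**Proposition 2.1.1** (Bouthier). *The cone $C_P$ is a microsupport of $\mathcal S_P$.*

*Proof.* By [Bo, §§3.3–3.4], the conormal bundle $\mathfrak p\times\mathfrak p^+$ is a microsupport of $\omega_{\mathfrak p}$ on $L\mathfrak g$. By [Bo, §3.6], $\mathcal S_P$ is then microsupported on the commuting pairs in the closure of $LG\cdot(\mathfrak p\times\mathfrak p^+)$. These lie in $C_P$ by Lemma 1.2.1. ∎

For functions on open substacks the proposition also follows directly from (3). If $df$ avoids $C_P$, then $f\pi$ is smooth at a finite level.

### 2.2. Detecting a covector

Let $a\in\mathfrak c(k[[t]])$ with $\Delta(a)\neq0$, and let $b\in\mathfrak c^*(k[t^{\pm1}])$. Say that $\mathcal K$ *detects* $(a,b)$ if there is a polynomial $f$ in finitely many coordinates of $L\mathfrak c$ such that:

- $f(a)=0$ and $df_a=b$;
- $\Phi_{f\chi}(\mathcal K)$ is nonzero over every open neighborhood of $a$.

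**Lemma 2.2.1.** *If $\mathcal K$ detects $(a,b)$, then every microsupport $C$ of $\mathcal K$ contains $\sigma(a,b)$.*

*Proof.* Suppose not. Then $a$ lies outside the closed set
$$Y=\{a'\in L\mathfrak c:\Delta(a')=0\ \text{ or }\ \sigma(a',df_{a'})\in C\}.$$
Put $A_j=t^{-j}L^+\mathfrak c$. Choose a function $g_0$ on $A_0$ that vanishes on $Y\cap A_0$ but not at $a$. Inductively, some power of $g_j$ extends to a function $g_{j+1}$ on $A_{j+1}$ vanishing on $Y\cap A_{j+1}$.

The sets $\{g_j\ne0\}$ define a quasi-compact open immersion $U\to L\mathfrak c$ with $a\in U$ and $U\cap Y=\emptyset$. Every point above $a'\in U$ is conjugate to $\epsilon(a')$. So $f\chi$ is $C$-transverse over $U$, and $\Phi_{f\chi}(\mathcal K)$ vanishes there. This is a contradiction. ∎

**Remark 2.2.2.** We may assume that $G$ is adjoint. On $L\mathfrak g$, the sheaf $\mathcal S_P$ is a direct sum of $LG$-translates of the summand coming from the neutral component of $LG/P$. Up to nilpotents, that component depends only on $G_{\rm ad}$. So this summand is the external product of $\omega_{\mathfrak z[[t]]}$ with the corresponding summand for $G_{\rm ad}$, where $\mathfrak z$ is the center of $\mathfrak g$.

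The sets $C_P$ and $\Lambda_w$ likewise split off a factor $\mathfrak z[[t]]\times t\mathfrak z[[t]]$. The central part of a covector is obtained by adding to $f$ a linear form that vanishes on $\mathfrak p$, which does not change (3). The case of the trivial group is clear, so we may also assume $G\ne1$, and hence $p\neq2$.

## 3. Critical covectors of a proper map

### 3.1. Trivial canonical bundle

For a proper map $h:M\to A$ between smooth spaces, put
$$\Sigma(h)=\{(h(m),\eta):dh_m^*\eta=0\}\subset T^*A.$$

**Proposition 3.1.1.** *In characteristic zero, let $M$ be a smooth algebraic space with trivial canonical bundle, proper over a smooth variety $A$. Then $SS(h_*\overline{\mathbb Q}_\ell)=\Sigma(h)$. In particular:*

1. *$\Sigma(h)$ has pure dimension $\dim A$.*
2. *If $f(a)=0$ and $a$ is an isolated point of $\{a':df_{a'}\in\Sigma(h)\}$, then $\Phi_f(h_*\overline{\mathbb Q}_\ell)_a\ne0$.*

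*Proof.* The inclusion $SS\subset\Sigma(h)$ is standard. For the converse we may work over $\mathbb C$. There $SS$ is the characteristic variety of
$$h_+\omega_M=Rh_*(\Omega_M^\bullet\otimes h^{-1}\mathcal D_A)[\dim M].$$

Give this complex its usual filtration. By [La], the associated graded complex is $Rq_*\mathcal Q$. Here $q:M\times_AT^*A\to T^*A$ is the projection, and $\mathcal Q$ is the Koszul complex $(\Omega_M^\bullet,dh^*\eta\wedge)$, ending with $\omega_M$ in degree $0$.

If $h$ is projective, the filtration is strict [MSa, Thm. 5.3.1]. In general, choose a proper birational map $M'\to M$ with $M'$ smooth and projective over $A$. Pullback of forms and direct image of currents exhibit the filtered complex of $M$ as a direct summand of that of $M'$. So the filtration is again strict, and $SS$ is the support of $Rq_*\mathcal Q$.

A nowhere vanishing section of $\omega_M$ defines a section of $R^0q_*\mathcal Q$. If $dh_m^*\eta=0$, evaluation at $(m,\eta)$ is a map of complexes from $\mathcal Q$ to the skyscraper sheaf $\omega_M|_m$. It does not kill this section. Hence $(h(m),\eta)$ lies in the support.

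Assertion 1 holds for every singular support. Assertion 2 is the Milnor formula applied to the perverse cohomology sheaves, whose characteristic cycles are effective with support equal to their singular support. ∎

### 3.2. Specialization

**Lemma 3.2.1.** *Let $p>0$. Let $h:M\to A$ be a proper map from a smooth algebraic space to a smooth scheme over $R$, and put $\mathcal K=h_*\overline{\mathbb Q}_\ell$. Let $f:A\to\mathbb A^1_R$ vanish at $a\in A(R)$, and let $Z\subset A$ be the image of the non-smooth locus of $fh$. Assume that $a_k$ is isolated in $Z_k$. If $\Phi_f(\mathcal K_K)$ is nonzero at $a_K$, then $\Phi_f(\mathcal K_k)$ is nonzero at $a_k$.*

*Proof.* Shrink $A$ so that $Z$ is quasi-finite over $R$. The complex $\mathcal K$ is universally locally acyclic over $R$, and over $\mathbb A^1_R$ outside $Z$. Let $Y$ be the strict henselization of $\mathbb A^1_R$ at $f(a_k)$, and let $\mathcal E$ be the direct image of $\mathcal K$ under $A_{(a_k)}\to Y$.

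We use [TSa, Prop. 2.8] (Prop. 1.8 in the arXiv version). It says that $\mathcal E$ is constructible and commutes with base change. It also identifies the cone of a cospecialization $\mathcal E_y\to\mathcal E_{y'}$ with the sum of the vanishing cycles at the points of $Z\times_AA_{(a_k)}$ above $y$. The result is stated for finite coefficients. We apply it to $h_*\mathbb Z/\ell^j$ and argue modulo torsion bounded independently of $j$.

Let $\mathcal V$ be the cone of the map from the constant complex $\mathcal K_{a_k}$ to $\mathcal E$. It is locally constant outside the image of $Z$. Suppose that $\Phi_f(\mathcal K_k)$ vanishes at $a_k$. Then $\mathcal V$ vanishes at the generic point of $Y_k$, which is outside that image. So $\mathcal V$ has finite support on $Y_K$.

Local acyclicity over $R$ gives $R\Gamma(Y_K,\mathcal V)=0$, hence $\mathcal V=0$ on $Y_K$. The cospecialization from $0\in Y_K$ to the generic point is therefore an isomorphism. So $\Phi_f(\mathcal K_K)$ vanishes at $a_K$. ∎

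## 4. A Hitchin fibration on the projective line

### 4.1. The moduli space

In Sections 4, 5.1 and 5.2, the group $G$ is adjoint and nontrivial. Fix $e\ge0$, and an integer $n$ large in terms of $e$.

Let $\mathcal A$ be the affine space over $R$ of polynomials $a\in\mathfrak c[t]$ with $\deg a_i\le nd_i$. We regard $a_i$ as a section of $\mathcal O(nd_i\infty)$ on $\mathbb P^1$. Let $\mathcal A^\circ$ be the open set on which:

- the cameral curve is geometrically integral;
- $\Delta(a)$ is nonzero and has at least $n\deg\Delta-e$ distinct zeros.

Let $\mathcal M$ classify pairs $(E,\varphi)$ with $\chi(\varphi)\in\mathcal A^\circ$. Here $E$ is a $G$-torsor on $\mathbb P^1$ with $P$-level structure at $0$, $\mathfrak p_E$ is its adjoint bundle, and $\varphi\in H^0(\mathfrak p_E(n\infty))$. We have maps $h:\mathcal M\to\mathcal A^\circ$ and $\operatorname{ev}:\mathcal M\to[\mathfrak p/P]$.

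Put $\mathfrak q_E=\mathfrak p_E^\vee\otimes\omega_{\mathbb P^1}(-n\infty)$. Dividing by $dt/t$ identifies it with the sections of $\mathfrak p_E$ that lie in $\mathfrak p^+$ at $0$ and vanish to order $n+1$ at $\infty$. Over a field,
$$\text{a global section of }\mathfrak p_E\text{ commuting with }\varphi\text{ is zero.}\tag{4}$$
Indeed, its invariants are constant. So it defines a constant $W$-equivariant map from the cameral curve to $\mathfrak t$, and $\mathfrak t^W=0$.

**Proposition 4.1.1.** *The stack $\mathcal M$ is Deligne–Mumford and smooth over $R$, with trivial canonical bundle. The map $h$ is proper.*

*Proof.* Deformations are governed by $\operatorname{ad}\varphi:\mathfrak p_E\to\mathfrak p_E(n\infty)$. By (4) there are no infinitesimal automorphisms. The obstruction space is dual to the space of sections of $\mathfrak q_E$ commuting with $\varphi$, so it also vanishes.

The determinant of the tangent bundle is that of $\mathfrak p_E(n\infty)/\mathfrak p_E$. It is trivial because $G$ acts trivially on $\det\mathfrak g$.

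For properness, first take $P=L^+G$. Suppose that the dominant splitting type of $E$ exceeds $n$ on a simple root. Then $\varphi$ lies in a proper parabolic subalgebra, and the cameral curve is reducible. Hence $\mathcal M$ is of finite type.

Let $V$ be a discrete valuation ring and $a\in\mathcal A^\circ(V)$. Torsors and sections extend uniquely across points of codimension two of $\mathbb P^1_V$. So the valuative criterion can be checked at the generic point of the special fiber. There, pairs with invariant $a$ are torsors under the torus centralizing $\epsilon(a)$.

By Tsen's theorem such a torsor becomes generically trivial after a finite extension of $V$, and then it extends. A generic isomorphism between two extensions has a valuation in $X_*(T)$. This valuation is $W$-invariant, since the special cameral curve is integral. It is therefore zero, and the isomorphism extends.

The general case follows, because the Iwahori moduli stack maps properly and surjectively to the stack for each standard parahoric. ∎

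**Lemma 4.1.2.** *Let $a_0\in\mathfrak c(k[[t]])$ have $\operatorname{val}\Delta(a_0)=e$, and let $N>e$. For large $n$, a general $a\in\mathcal A(k)$ with $a\equiv a_0\bmod t^N$ has the following properties.*

1. *It lies in $\mathcal A^\circ$.*
2. *$\mathcal M$ is an algebraic space over a neighborhood of $a$.*
3. *Let $m\in\mathcal M_a$ have germ $\gamma\in\mathfrak p$ at $0$, and let $x\in\mathfrak p$ satisfy $d\chi_\gamma x\in\mathcal A$. Then some tangent vector at $m$ induces $x$ modulo $[\mathfrak p,\gamma]$.*

*Proof.* Since $\Delta$ is reduced, a multiple zero at a given $v\ne0$ is a condition of codimension two. So for general $a$, all zeros away from $0$ are simple.

Integrality is an open condition, so one example suffices. Prescribe jets of every type $w$ at finitely many points. The monodromy group then meets every conjugacy class of $W$, so it equals $W$. This proves 1.

Away from $0$ the field $\varphi$ is regular. Indeed, at a nonregular value the rank of $\operatorname{ad}\varphi$ drops by at least two, which forces a multiple zero of $\Delta$.

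As in (4), an automorphism of $(E,\varphi)$ is given by a constant $s\in T^W$. Consider a simple zero of $\Delta(a)$ belonging to a root $\alpha$. The value of the automorphism there is semisimple and centralizes a regular element whose semisimple part lies on $\ker\alpha$. Hence $\alpha(s)=1$. For large $n$ every $W$-orbit of roots occurs away from $0$, so $s=1$. This gives 2, by properness.

Away from $0$, the map $d\chi$ identifies the cokernel of $\operatorname{ad}\varphi$ with $\bigoplus\mathcal O(nd_i\infty)$. So $x$ and $d\chi_\gamma x$ glue to a global section of this cokernel. On a curve, the first hypercohomology group surjects onto such sections. This proves 3. ∎

### 4.2. Critical covectors

Every covector on $\mathcal A$ is given by a Laurent polynomial $b$.

**Lemma 4.2.1.** *Let $m=(E,\varphi)$ and $b$ be defined over a ring $V$. Then $dh_m^*b=0$ if and only if $\nabla_b\varphi=\psi_0-\psi_\infty$, where $\psi_0$ and $\psi_\infty$ are sections of $\mathfrak q_E$ on $\mathbb A^1$ and $\mathbb P^1\setminus0$ commuting with $\varphi$. If $V$ is a field and $b$ has a pole of order at most $n$ at $0$, then $\psi_\infty=0$.*

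*Proof.* By Serre duality the cotangent space is $\mathbb H^1(\mathfrak q_E\to\mathfrak q_E(n\infty))$, and $dh_m^*b$ is the class of the Čech cocycle $\nabla_b\varphi$. This proves the first assertion. In the second case $t^{n+1}\psi_\infty$ is a global section of $\mathfrak p_E$, by (1). It vanishes by (4). ∎

Write $\Sigma=\Sigma(h)$. For a geometric point $a$ of $\mathcal A^\circ_k$, we define two bundles $\mathfrak j\subset\mathfrak j^\sharp$ of $\mathfrak c^*$-valued rational functions.

- The bundle $\mathfrak j$ is $\bigoplus\omega_{\mathbb P^1}(-nd_i\infty)$ divided by $dt/t$. Thus $H^1(\mathfrak j)=\mathcal A^*$.
- The bundle $\mathfrak j^\sharp$ is defined by conditions on $\xi=\nabla_b\epsilon(a)$. It must be topologically nilpotent at $0$ and compact at the other finite points, and $t^{n+1}\xi$ must be compact at $\infty$.

Let $\Sigma_a^\sharp$ be the kernel of $H^1(\mathfrak j)\to H^1(\mathfrak j^\sharp)$. It is the image of $H^0(\mathfrak j^\sharp/\mathfrak j)$ under the sum of residues.

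**Lemma 4.2.2.** *We have $\Sigma_a\subset\Sigma_a^\sharp$. The dimension of $\Sigma^\sharp_a$ is at most the codimension of the closure of $a$ in $\mathcal A_k$. In particular $\dim\Sigma_k\le\dim\mathcal A_k$.*

*Proof.* The inclusion holds because $\psi_0$ and $\psi_\infty$ give sections of $\mathfrak j^\sharp$.

Let $a$ have stratum $(w,r)$ at a point $v$ with local coordinate $z$, and put $e_v=\operatorname{val}_v\Delta(a)$. The discriminant of $\kappa$ has valuation $e_v$ on the image of $\mathfrak c^*[[z]]$. It has valuation $c_w$ on $\mathfrak t_w^{\ge0}$, whose dual lattice is $z^{-1}\mathfrak t_w^{>0}$. So $\mathfrak j^\sharp/\mathfrak j$ has length $(e_v-c_w)/2$ at $v\ne0$, and length $(e_0+c_w)/2$ at $0$.

By (2), the length at $0$ is at most the codimension of the stratum. At $v\neq0$ the length vanishes unless $v$ is a multiple zero. In that case it is at most the codimension minus one, since $c_w+d(w,r)\ge1$.

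There are at most $e$ multiple zeros, each of order at most $e+1$. For large $n$ the stratum conditions at these points and at $0$ are therefore independent. Letting each $v\ne0$ move lowers the codimension by at most one, and the bound follows. ∎

## 5. Computation of the singular support

### 5.1. Proof of Theorem 0.2.1

Let $C$ be a microsupport of $\mathcal S_P$, and let $(a_0,b)$ be a good pair. By Propositions 1.3.1 and 2.1.1, it suffices to show that $C$ contains the reduction of $\sigma(a_0,b)$.

Put $e=\operatorname{val}\Delta(a_0)$. Take $N>2e$, larger than the pole order of $b$, and so large that $(a,b)$ is good whenever $a\equiv a_0\bmod t^N$. We will find such an $a$ for which $\mathcal S_P$ detects the reduction of $(a,b)$. The theorem then follows from Lemma 2.2.1 by letting $N\to\infty$.

**Step 1: a slice.** Take $n$ large, and choose $a\in\mathcal A(R)$ congruent to $a_0$ modulo $t^N$, with general reduction. Put $\mathcal B=a+\{\beta:\deg\beta<N\}$. These slices are the fibers of a linear projection of $\mathcal A$. So Lemma 4.2.2 lets us assume that $\dim\Sigma_k|_{\mathcal B}\le\dim\mathcal B_k$.

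Over $k$ put $\mathsf J=t^NJ_a^{-1}$, a matrix with entries in $t^{N-e}k[[t]]$. For $\gamma\in\mathfrak p$ above $a$ and $c\in\mathfrak c[[t]]$, we have
$$\nabla_{\mathsf Jc}\gamma\in\mathfrak p,\qquad d\chi_\gamma(\nabla_{\mathsf Jc}\gamma)=t^Nc.\tag{5}$$
By Lemma 4.1.2(3), $h$ is thus transverse to $\mathcal B$ above $a$. Over a neighborhood of $a$, the space $\mathcal N=h^{-1}(\mathcal B)$ is therefore a smooth algebraic space over $R$ with trivial canonical bundle. Moreover $\Sigma(h|_{\mathcal N})$ is the image of $\Sigma|_{\mathcal B}$ in $T^*\mathcal B$.

**Step 2: vanishing cycles on the slice.** By Lemma 1.2.2, $\sigma(a,b)$ is conjugate into $\mathfrak p\times\mathfrak p^+$ over $K$. Modify the Higgs pair given by the Kostant section accordingly at $0$. By Lemma 4.2.1, the resulting point $m\in\mathcal M_a(K)$ satisfies $dh_m^*b=0$.

Put $f(a+\beta)=b(\beta)+q(\beta)$, where $q$ is a quadratic form over $R$ with general reduction. For $\beta\neq0$ the map $q\mapsto dq_\beta$ is surjective. The dimension bound of Step 1 then shows that $df$ meets $\Sigma(h|_{\mathcal N})_k$ in finitely many points.

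So $a$ is an isolated point of the intersection over $k$, and hence also over $K$. Proposition 3.1.1 and Lemma 3.2.1 give, over $k$,
$$R\Gamma(\mathcal M_a,\mathcal F)\ne0,\qquad\text{where }\mathcal F=\Phi_{fh}(\omega_{\mathcal N}).\tag{6}$$

From now on we work over $k$. We shrink $\mathcal N$ so that the critical locus of $fh$ lies in $\mathcal M_a$. Let $\mathcal J$ be the Jacobian ideal of $fh$, and $\mathfrak m$ the ideal of $a\in\mathcal B$. Choose $\nu\ge2$ with $\mathfrak m^\nu\mathcal O_{\mathcal N}\subset\mathcal J^2$.

**Step 3: extension of $f$ to $L\mathfrak c$.** For $c\in L^+\mathfrak c$ put $\theta_c(\gamma)=\gamma+\nabla_{\mathsf Jc}\gamma$. By (1) this is a $P$-equivariant map $\mathfrak p\to\mathfrak p$. It covers a map $\bar\theta_c$ of $L^+\mathfrak c$. Since $2(N-e)>N$, Taylor's formula gives
$$\bar\theta_c(a)=a+t^N(c+tA(c)),\qquad\bar\theta_c(a+\beta)-\bar\theta_c(a)=(1+tA'(c,\beta))\,\beta,$$
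where $A$ and $A'$ are polynomial with coefficients in $k[[t]]$.

Pullback along $(a',c)\mapsto\bar\theta_c(a')$ defines a homomorphism
$$\mathcal O(L^+\mathfrak c)\longrightarrow(\mathcal O(\mathcal B)/\mathfrak m^\nu)\otimes\mathcal O(L^+\mathfrak c).$$
It is surjective modulo $\mathfrak m$, because $c\mapsto c+tA(c)$ is an automorphism. The coefficients of $\bar\theta_c(a+\beta)-a$ in degrees below $N$ lie in its image. By the two formulas, they generate the same ideal as $\mathfrak m$. This ideal is nilpotent, so the homomorphism is surjective.

We can therefore choose $\tilde f$ with
$$\tilde f(\bar\theta_c(a'))\equiv f(a')\pmod{\mathfrak m^\nu}.\tag{7}$$
After adding a polynomial in the coefficients of degree below $N$ that vanishes to order $\nu$ at $a$, we also have $\tilde f|_{\mathcal B}=f$. Then $d\tilde f_a$ agrees with $b$ on $\mathcal B$, and both vanish on $t^N\mathfrak c[[t]]$. Adding a linear form in the coefficients of negative degree gives $d\tilde f_a=b$ on all of $L\mathfrak c$.

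**Step 4: comparison.** Put $\phi=\Phi_{\tilde f\chi}(\omega_{[\mathfrak p/P]})$. We claim that $\operatorname{ev}^!\phi\simeq\mathcal F$ on $\mathcal M_a$.

Choose a jet level $j$ through which $\tilde f$ factors, and denote truncations modulo $t^j$ by a subscript. Consider
$$\rho:\mathcal N\times(L^+\mathfrak c)_j\to[\mathfrak p_j/P_j],\qquad(m,c)\mapsto\theta_c(\operatorname{ev}m).$$
It is smooth along $\mathcal M_a\times0$. Indeed, given $x\in\mathfrak p$, formula (5) provides $c$ such that $d\chi_\gamma(x-\nabla_{\mathsf Jc}\gamma)$ has degree below $N$. Then $x-\nabla_{\mathsf Jc}\gamma$ comes from a tangent vector to $\mathcal N$, by Lemma 4.1.2(3). So $\rho^!\phi=\Phi_H(\omega)$ there, with $H=\tilde f\chi\rho$.

We now use Tougeron's argument [To]. Write $g=fh$, and let $g_i$ be its partial derivatives in étale coordinates $x_i$ on $\mathcal N$. By (7) and the choice of $\nu$,
$$H=g+\sum g_ig_l\,r_{il},\qquad r_{il}|_{c=0}=0.$$
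The substitution $x_i\mapsto x_i+\sum_ly_{il}g_l$ turns $g$ into $g+\sum g_ig_l(y_{il}+Q_{il}(x,y))$, with $Q_{il}\in(y)^2$. Hensel's lemma solves $y+Q=r$, with $y=0$ on $c=0$.

Thus, étale locally, $H$ is the pullback of $g$ under a smooth retraction onto $\mathcal N\times0$. The canonical map from $\mathcal F$ to the $!$-restriction of $\Phi_H(\omega)$ is therefore an isomorphism near $\mathcal M_a$. Since $\mathcal F$ is supported on $\mathcal M_a$, the claim follows.

**Step 5: return to $\mathcal X$.** Suppose that $\Phi_{\tilde f\chi}(\mathcal S_P)=\pi_!\phi$ vanishes over a neighborhood of $a$.

Let $\mathcal H=\mathcal M_a\times_{\mathcal X}[\mathfrak p/P]$, with its ind-proper projection $p_1$ to $\mathcal M_a$. Beauville–Laszlo gluing at $0$ gives a second map $p_2:\mathcal H\to\mathcal M_a$, and $\operatorname{ev}\circ p_2$ is the projection to $[\mathfrak p/P]$. The trivial modification is a common section of $p_1$ and $p_2$. Base change and Step 4 give $p_{1!}p_2^!\mathcal F=0$.

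Using the common section, any morphism $u:\mathcal F\to\omega_{\mathcal M_a}[i]$ factors as
$$\mathcal F\longrightarrow p_{1!}p_2^!\mathcal F\xrightarrow{\ u\ }p_{1!}\omega_{\mathcal H}[i]\longrightarrow\omega_{\mathcal M_a}[i].$$
Hence $u=0$. By duality $R\Gamma(\mathcal M_a,\mathcal F)=0$, which contradicts (6). So $\mathcal S_P$ detects $(a,b)$. ∎

### 5.2. Proof of Theorem 0.2.2

Each $\Lambda_w$ is irreducible, and it lies in $C_P$ exactly when $\mathfrak t_w^{>0}\subset\mathfrak N_P$. We show that these $\Lambda_w$ cover $C_P$ and are pairwise incomparable.

**Step 1: covering.** By Proposition 1.3.1, it suffices to treat the reductions of the points $\sigma(a,b)$ of §5.1. Over $K$ we have $(a,b)\in\Sigma$, and $\Sigma$ has pure dimension $\dim\mathcal A_k$ near this point by Proposition 3.1.1. Taking closures over $R$, we find a component of $\Sigma_k$ of that dimension through the reduction of $(a,b)$.

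Let its generic point lie above $a'$, and let $w$ be the type of $a'$ at $0$. Lemma 4.2.2 forces $\Sigma_{a'}=\Sigma_{a'}^\sharp$.

Let $\xi=\nabla_{b'}\epsilon(a')$ be topologically nilpotent. Then $b'$ has a pole of order at most $e+1$. By Lemma 1.2.2, dropping its terms of positive degree does not affect whether $\xi\in\mathfrak N_P$. The resulting covector lies in $\Sigma^\sharp_{a'}=\Sigma_{a'}$, so Lemma 4.2.1 gives $\xi\in\mathfrak N_P$. Hence $\mathfrak t_w^{>0}\subset\mathfrak N_P$.

By properness there is a critical pair $(m_V,b_V)$ over some $V=k'[[s]]$ whose generic point lies above the generic point of our component, and with $b_V\equiv b\bmod s$. Lemma 4.2.1 gives a commuting pair $(\varphi,\psi_0)\in(\mathfrak p\times\mathfrak p^+)(V)$. Its generic point lies in $\Lambda_w$. Its closed point is conjugate to $\sigma(a,b)$, because $\psi_\infty$ vanishes there. So $\sigma(a,b)\in\Lambda_w$.

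**Step 2: incomparability.** Let $\mathfrak d\subset\mathfrak c^3$ be the image of $\mathfrak t\times\mathfrak t$ under the finite map $(x,y)\mapsto(\chi(x),\chi(y),d\chi_xy)$. Let $N_w\subset L^+\mathfrak d$ be the closure of the image of $\mathfrak t_w^{\ge0}\times\mathfrak t_w^{>0}$.

Suppose that $\Lambda_w\subset\Lambda_{w'}$ with $w$ and $w'$ not conjugate. The same formula defines an invariant map on $\mathfrak g\times\mathfrak g$, so $N_w\subsetneq N_{w'}$.

The set $N_w$ has a dense open subset consisting of the arcs $(a,a',\beta)$ with $a$ in the minimal stratum of type $w$ and $a'(0)=0$. This subset is defined at a finite jet level, and its arcs are not contained in the singular locus of $\mathfrak d$. So $N_w$ is generically stable, and Reguera's curve selection lemma [Re, Cor. 4.8] applies.

It gives a point $(a,a',\beta)\in N_{w'}(V)$, with $V=k'[[s]]$, whose closed point is the generic point of $N_w$ and whose generic point is outside $N_w$. Over $k'((s))$ the arc $a$ is therefore not of type $w$.

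Let $q\in V[t]$ be the Weierstrass polynomial of $\Delta(a)$, and $e$ its degree. Put $b=J_a^{-1}\beta$, so that $qb$ is a power series and $\chi(\nabla_b\epsilon(a))=a'$. Replace $a$ and $qb$ by polynomials $\hat a\in\mathcal A(V)$ and $q\hat b$ congruent to them modulo $(tq)^N$, with $N$ and then $n$ large. After enlarging $k'$, we may take the quotient of $\hat a$ by $(tq)^N$ to have independent indeterminate coefficients. Then $\hat a\in\mathcal A^\circ(V)$, by Lemma 4.1.2.

For large $N$, the rational function $\chi(\nabla_{\hat b}\epsilon(\hat a))$ still has coordinates in $tV[[t]]$. Its denominator is a power of $q$, so by Weierstrass division these coordinates lie in $tV[t]$. Hence the covector
$$\eta=-\operatorname{Res}_\infty\hat b(\cdot)\,dt/t\in\mathcal A^*(V)$$
lies in $\Sigma^\sharp_{\hat a}$ at the generic point of $V$. By Lemma 4.2.2, the generic value of $(\hat a,\eta)$ has transcendence degree at most $\dim\mathcal A_k$.

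At the closed point, $\hat a$ is generic in the minimal stratum of type $w$, which has codimension $(e+c_w)/2$. There $\eta$ is generic in a vector space of dimension $(e+c_w)/2$. So the closed value has transcendence degree exactly $\dim\mathcal A_k$.

The two values are therefore the same point of $T^*\mathcal A_k$, and $\hat a$ has type $w$ over $k'((s))$. For large $N$ so does $a$, a contradiction. ∎

### 5.3. Proof of Corollary 0.2.3

By Lemma 1.2.1 and the Kostant section, $\mathfrak N_P=t\mathfrak C$ for $P=L^+G$, while for an Iwahori subgroup $\mathfrak N_P$ is the set of all topologically nilpotent elements. This gives 2.

The inclusion $\mathfrak t_w^{>0}\subset t\mathfrak C$ holds only for $w=1$, so $C_{\mathfrak g}=\Lambda_1$. This cone is a microsupport of $\pi_!\mathcal L$ by [Bo, Thm. 0.2.1].

Conversely, take $a\in\mathfrak c(k[[t]])$ with $\Delta(a)$ a unit, and $b\in t\mathfrak c^*[t]$. The corresponding points $\sigma(a,b)$ are dense in $\Lambda_1$. The linear function $f=b$ vanishes on $L^+\mathfrak c$, so $\Phi_{f\chi}(\pi_!\mathcal L)=\pi_!\mathcal L[1]$. Its $!$-stalk at $\epsilon(a)$ is nonzero, since the affine Springer fiber is nonempty and discrete. Lemma 2.2.1 now gives 1.

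Finally, the conormal space of a stratum is the orthogonal in $\mathfrak t_w$ of the tangent space of $\mathfrak t_{w,r}$ [Bo, §4.3]. It contains $\mathfrak t_w^{>0}$, with equality exactly for the minimal stratum. This gives 3. ∎

## Appendix A. Lifting to characteristic zero

### A.1. Statement

Assume $p>0$. Choose a representative $\dot w\in G(R)$ of finite order $m$ prime to $p$, and put $u=t^{1/m}$.

**Proposition A.1.1.** *Let $\tilde\xi\in\mathfrak t_w^{>0}(R)$, and assume that $\alpha(\tilde\xi)\in R((u))^\times$ for every root $\alpha$. If the reduction $\xi$ lies in $\mathfrak N_P$, then $\tilde\xi$ lies in $\mathfrak N_P$ over $K$.*

We prove a statement suited to induction. Let $M\supset T$ be a $\dot w$-stable Levi subgroup. Let $\mathcal L_M$ be the group of fixed points of $M((u))$ under $\operatorname{Ad}\dot w$ combined with $u\mapsto\zeta u$, where $\zeta$ is a primitive $m$-th root of unity.

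Choose a maximal torus $S_M$ of $(M^{\dot w})^\circ$ over $R$. Then $\mathbf A_M=X_*(S_M)\otimes\mathbb R$ is an apartment of $\mathcal L_M$, both over $k$ and over $K$. The elements of the Iwahori–Weyl group have representatives over $R$.

For $x\in\mathbf A_M$, give a vector $yu^j$ of $S_M$-weight $\alpha$ the degree $\alpha(x)+j/m$. The Moy–Prasad lattice $\mathfrak m_{x,s}$ consists of the elements of degree at least $s$. Setting $u=1$ gives an $\mathbb R/\mathbb Z$-grading of $\mathfrak m$ over $R$, with $\mathfrak m_{[s]}=\mathfrak m_{x,s}/\mathfrak m_{x,s+}$. The connected subgroup $M_x$ with Lie algebra $\mathfrak m_{[0]}$ is the reductive quotient of the parahoric at $x$.

**Proposition A.1.2.** *Let $\tilde\xi\in\mathfrak t_w(R)\cap\mathfrak m_{\rm der}((u))$, with $\alpha(\tilde\xi)\in R((u))^\times$ for every root $\alpha$ of $M$. If $\xi$ is $\mathcal L_M(k)$-conjugate into $\mathfrak m_{x,s}$, then $\tilde\xi$ is $\mathcal L_M(K)$-conjugate into $\mathfrak m_{x,s}$.*

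This implies Proposition A.1.1. Write $\dot w=\lambda(\zeta)$ with $\lambda\in X_*(S_G)$. Conjugation by $\lambda(u)$ identifies $\mathcal L_G$ with $LG$ over $R$, and $\mathfrak p^+$ is conjugate to one of the lattices above. The central part of $\tilde\xi$ lies in $\mathfrak p^+$ automatically.

### A.2. A lemma on graded Lie algebras

Let $M'\subset M$ be another such Levi subgroup, with $S_{M'}\subset S_M$, and let $x\in\mathbf A_{M'}$. Put $V=\mathfrak m_{[s]}$ and $V'=V\cap\mathfrak m'_{\rm der}$. Let $\tilde\gamma\in V(R)\cap\mathfrak t$ have centralizer $M'$ in both fibers.

Let $U\subset V$ be a sum of weight spaces, stable under a parabolic subgroup $Q\subset M_x$. Assume that $U^\perp\subset\mathfrak m_{[-s]}$ consists of nilpotent elements.

**Lemma A.2.1.** *Let $n\in V'(k)$ be nilpotent, with $\gamma+n\in M_xU$. There is a cocharacter $\lambda$ of $M'_x$ such that $n$ has weight $2$ and $\tilde\gamma+V'_{\ge2}\subset M_xU$ over $K$.*

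*Proof.* **Step 1: the cocharacter.** If $n=0$, take $\lambda=0$. Otherwise, the stabilizer of the line $kn$ in $\langle\dot w\rangle\ltimes M'$ is smooth. It is the semidirect product of the centralizer of an associated cocharacter with a connected unipotent group [Ja, §5]. The grading is defined by a diagonalizable subgroup scheme of this stabilizer, which can be conjugated into the first factor.

So $n$ has an associated cocharacter $\lambda$ in $M'_x$. Taking graded pieces in the usual property of associated cocharacters gives
$$[(\mathfrak m'_{[0]})_{\ge0},n]=V'_{\ge2}.\tag{8}$$
Lift $\lambda$ to $R$, and lift $n$ to $\tilde n\in V'_2(R)$.

**Step 2: transversality.** Let $A^\circ$ be the open set of $v=\tilde\gamma+y$, with $y\in V'$, such that $\operatorname{ad}v$ is invertible on $\mathfrak m/\mathfrak m'$. Consider the proper map $\mu:M_x\times^QU\to V$ at a point above $v\in A^\circ$.

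A covector $\eta$ annihilating the image of $d\mu$ is nilpotent and commutes with $v$. So it lies in $\mathfrak m'_{\rm der}$, and it is zero if it annihilates $V'$. Hence $X=\mu^{-1}(A^\circ)$ is smooth over $R$.

Over $K$, such an $\eta$ is orthogonal to its own centralizer, hence to $y$. So the Euler vector field of $V'$ lifts to a tangent vector at every point of $X_K$. It is therefore tangent to every component of the closed set
$$Y=\{y\in V'_K:\tilde\gamma+y\in M_xU\}$$
that meets $A^\circ-\tilde\gamma$. Since $K$ has characteristic zero, these components are cones.

**Step 3: contraction.** By smoothness of $X$, the element $n$ lifts to some $y\in V'(R)$ lying in $Y$. By (8) and Hensel's lemma, we can conjugate $y$ by $M'_x(R)$ into $\tilde n+V'_{\le1}$.

Then $c^{-2}\lambda(c)y$ stays in $Y$ and tends to $\tilde n$ as $c\to\infty$. So $\tilde n\in Y$. By (8) the orbit of $\tilde n$ contains a dense subset of $V'_{\ge2}$, and therefore $V'_{\ge2}\subset Y$. ∎

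### A.3. Proof of Proposition A.1.2

We use induction on $\dim M$, the case of a torus being trivial. Let $d$ be the valuation of $\tilde\xi$, which is its smallest root valuation. Its leading coefficient has the same centralizer $M_1\subsetneq M$ in both fibers. We may take $S_{M_1}\subset S_M$.

**Step 1: an extremal counterexample.** Call $(x,s)$ *bad* if the implication fails for it. Bad pairs have $s\le d$, and badness is invariant under the Iwahori–Weyl group.

Suppose that bad pairs exist, and let $s$ be the supremum of their levels. Translations act cocompactly on $\mathbf A_M$, so some $(x,s)$ is a limit of bad pairs. Take a bad $(x',s')$ so close to it that $\mathfrak m_{x,s+}\subset\mathfrak m_{x',s'}\subset\mathfrak m_{x,s}$.

The image $U$ of $\mathfrak m_{x',s'}$ in $\mathfrak m_{[s]}$ is spanned by the weights with $\alpha(x'-x)\ge s'-s$. It is stable under a parabolic subgroup. The weights of $U^\perp$ satisfy $\alpha(x'-x)>s-s'\ge0$, so $U^\perp$ consists of nilpotent elements.

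Let $\tilde\gamma$ be the coefficient of $t^s$ in $\tilde\xi$, and $M'$ its centralizer. Thus $M'=M$ if $s<d$, and $M'=M_1$ if $s=d$. Write $\tilde\xi=\tilde z+\tilde\xi'$, with $\tilde z$ central in $\mathfrak m'$ and $\tilde\xi'$ in its derived algebra. Then $\tilde z-\tilde\gamma t^s$ and $\tilde\xi'$ have valuation greater than $s$.

**Step 2: descent to $M'$.** Choose $g\in\mathcal L_M(k)$ with $\xi\in\operatorname{Ad}(g)\mathfrak m_{x',s'}$. Then $gx$ lies in the building of $\mathcal L_{M'}$. This is [KM, Lemma 2.3.3], and we recall the argument for $s=d$.

Work over $k((u))$. Write $gx=vy$, with $y$ in the building of $M'$ and $v$ in the unipotent radical of a parabolic subgroup with Levi factor $M'$. Let $\mathfrak u$ be the Lie algebra of this radical. From $\operatorname{Ad}(v)^{-1}\xi\in\mathfrak m_{y,s}$ we get $\xi\in\mathfrak m'_{y,s}$.

The operator $\operatorname{ad}(t^{-s}\xi)$ has unit eigenvalues on $\mathfrak u_{y,0}$, so it is an automorphism of that lattice. Induction along a central series shows that $v$ fixes $y$. Tame descent then gives the claim.

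We can thus choose $g'\in\mathcal L_{M'}(k)$ with $g'gx\in\mathbf A_{M'}$. After moving $x$ and $x'$ by the Iwahori–Weyl group, we may assume that $x\in\mathbf A_{M'}$ and that $g'g$ lies in the parahoric at $x$. The image of $\operatorname{Ad}(g')\xi$ in $\mathfrak m_{[s]}$ is then $\gamma+n\in M_xU$, where $n$ is the image of $\operatorname{Ad}(g')\xi'$. The element $n$ is nilpotent because $\xi'$ has valuation greater than $s$.

**Step 3: conclusion.** Apply Lemma A.2.1. After changing $g'$, we may take $\lambda\in X_*(S_{M'})$. For small $\varepsilon>0$, the preimage of $V'_{\ge2}$ in $\mathfrak m'_{x,s}$ is $\mathfrak m'_{x+\varepsilon\lambda,\,s+2\varepsilon}$. So $\xi'$ is conjugate into this lattice.

The same holds for $\tilde\xi'$ under $\mathcal L_{M'}(K)$. This follows by induction if $M'\neq M$, and from the maximality of $s$ if $M'=M$.

Hence a conjugate of $\tilde\xi$ lies in $\mathfrak m_{x,s}$, with image in $\tilde\gamma+V'_{\ge2}\subset M_xU$. So $\tilde\xi$ is conjugate into $\mathfrak m_{x',s'}$, which contradicts the badness of $(x',s')$. ∎
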